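\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}

\title[Sums of two PI Lie algebras]{Sums of two PI Lie algebras: classical types, elimination, and Rota--Baxter operators}
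\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lie analogue of the Beidar--Mikhalev problem: is a sum of two Lie subalgebras with polynomial identities again a PI-algebra? We answer it affirmatively, in every characteristic and for arbitrary identities, for all Lie ideals of associative algebras, all Lie ideals of skew elements of algebras with involution, and their central extensions and central quotients. More generally, an associative algebra is PI as soon as the values of one nonzero multilinear polynomial lie in the sum of a PI Lie subalgebra and a subspace with an identity. For algebras over a field, this extends K\k{e}pczyk's theorem from associative summands to Lie summands, which need not generate PI-algebras. As applications, a simple Lie algebra of characteristic zero with a nontrivial finite $\mathbb Z$-grading is a sum of two PI subalgebras only if it is finite-dimensional over its centroid, and the descendent algebra of a Rota--Baxter operator on one of the above Lie algebras is PI exactly when the original algebra is. The problem for an arbitrary Lie algebra is not settled here.
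\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A factorization of a Lie algebra is a decomposition $\fg=A+B$ into a sum of two subalgebras. The sum need not be direct, and neither summand need be an ideal. Such decompositions arise from triangular decompositions, Manin triples and Rota--Baxter operators. In this paper we ask whether polynomial identities of $A$ and $B$ force a polynomial identity of $\fg$. We begin with the associative history of the question and then explain what changes for Lie summands.

\subsection{From It\^o's theorem to sums of PI-rings}

It\^o \cite{Ito} proved that a product of two abelian groups is metabelian. For associative rings, Kegel \cite{Kegel} proved that a sum of two nilpotent subrings is nilpotent, and Bahturin and Giambruno \cite{BG} proved that a sum of two commutative subrings satisfies $[x,y][z,t]=0$. Beidar and Mikhalev \cite{BM} asked whether every sum of two PI-subrings is PI. Several special cases were treated, among others by counting codimensions \cite{FGL}, before K\k{e}pczyk \cite{Kep} gave an affirmative answer. Graded variants are studied in \cite{FK}.

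\subsection{From associative summands to Lie summands}

It\^o's argument also applies to Lie algebras. Moreover, by theorems of Goto, Panyukov and Zusmanovich, a finite-dimensional sum of two nilpotent Lie algebras is solvable in characteristic different from two; see \cite{Zus91} and \cite[Section 2]{Zus16}. In infinite dimension, the existence of any identity was posed as a problem even for two nilpotent summands \cite[Section 2]{Zus16}.

The basic examples of Lie algebras without identities come from associative algebras. They include $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$, $\mathfrak{sp}_\infty$ and the Weyl algebras in characteristic zero under the commutator. K\k{e}pczyk's theorem does not decide the question for these algebras, because a PI Lie subalgebra may generate an associative algebra with no identity. The three-dimensional Heisenberg algebra, for instance, generates the first Weyl algebra. In addition, a PI Lie algebra can be simple and infinite-dimensional over its centroid, as the algebras of polynomial vector fields show. So the structure theory of associative PI-algebras is not available for the summands.

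\subsection{Main results: Lie ideals and polynomial values}

For an associative algebra $R$, let $R^{(-)}$ be its commutator Lie algebra. If $R$ has an involution, put $K(R)=\{r\in R:r^*=-r\}$. The ground field is arbitrary.

\begin{theorem}\label{thm:lie}
Let $L$ be an ideal of the Lie algebra $R^{(-)}$ or of the Lie algebra $K(R)$. Suppose that $L=A+B$, where $A$ and $B$ are Lie subalgebras satisfying nontrivial Lie identities. Then the associative subalgebra generated by $L$ is PI, and $L$ satisfies a nontrivial Lie identity. The degrees of the resulting identities are bounded in terms of the degrees of the given ones.
\end{theorem}

We deduce this from a statement about the values of a single polynomial. In that statement only one summand has to be closed under the bracket.

\begin{theorem}\label{thm:values}
Let $R$ be an associative algebra, $A$ a Lie subalgebra of $R^{(-)}$, and $B$ a subspace of $R$. Suppose that nonzero multilinear associative polynomials $f$ and $g$ vanish on $A$ and on $B$, respectively. Assume one of the following.
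\begin{enumerate}[label=\textup{(\roman*)}]
\item All values on $R$ of a nonzero multilinear polynomial $q$ lie in $A+B$.
\item The algebra $R$ has an involution, $A\subseteq K(R)$, and all values on $R$ of a nonzero multilinear $*$-polynomial $q$ lie in $A+B$.
\end{enumerate}
Then $R$ satisfies a polynomial identity whose degree is bounded in terms of the degrees of $f$, $g$ and $q$.
\end{theorem}

Taking $q=x_1$ and associative subalgebras $A$ and $B$ recovers K\k{e}pczyk's theorem for algebras over a field. Taking $A=B=0$ recovers Amitsur's theorem that a $*$-identity implies an ordinary identity \cite{Am69}. Neither theorem is used in the proof.

Here is the method. Projection to $A$ along $B$ turns the identity of $B$ into a functional identity, in the sense of \cite{BCM}, whose unknown functions take values in $A$. We remove these functions by successive substitutions. The substitutions come from a dimension count. If $e(s)$ is the exponential generating function of the multilinear polynomials on $A$, then two separated coefficients contribute $e(s)^2$, while two coefficients that have merged contribute only a derivative of $e(s)$. Since $e(s)$ is entire, no derivative can dominate the square. To justify the count, we work in a counterexample in which $A$ satisfies as many identities as possible.

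Section~\ref{sec:systems} constructs this extremal counterexample, and Section~\ref{sec:dense} describes its generalized identities. Section~\ref{sec:multilinear} studies the multilinear polynomials on $A$. The elimination and the proofs of the two theorems are in Section~\ref{sec:elimination}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:applications} gives the applications to simple Lie algebras and Rota--Baxter operators.

\section{Factorized systems and their identities}\label{sec:systems}

We put the two cases of Theorem~\ref{thm:values} into one framework, which is stable under passage to suitable subalgebras and modules. A universal example then allows us to choose an extremal counterexample.

\subsection{Conventions and basic notions}

Let $\bfk$ be a field. Associative algebras need not be unital, and $R^1$ is the algebra obtained from $R$ by adjoining a unit. Involutions are linear over the ground field. An algebra is \emph{PI} if it satisfies a nonzero identity, or equivalently a nonzero multilinear identity. Lie polynomials are regarded as associative polynomials by expanding commutators.

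A \emph{$*$-word on} a finite set $S$ of indices is a product that contains, for each $j\in S$, exactly one of $x_j$ and $x_j^*$, exactly once. A \emph{multilinear $*$-polynomial} of degree $m$ is a linear combination of $*$-words on $\{1,\dots,m\}$.

Fix nonzero multilinear polynomials $f$ and $g$ and a nonzero multilinear $*$-polynomial $q$ over $\bfk$, all of positive degree. Put $d=\deg g$ and $m=\deg q$.

\begin{definition}\label{def:system}
A \emph{system} over an extension field $C$ of $\bfk$ is a triple $(R,A,V)$. Here $R$ is a $C$-algebra with involution, $A$ is a Lie subalgebra of $K(R)$, and $V$ is an $R$-module, with representation $\rho:R\to\End_C(V)$. We require that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ vanishes on $\rho(A)$;
\item there is a subspace $B\subseteq\End_C(V)$ on which $g$ vanishes, such that $\rho(y)\in\rho(A)+B$ for every value $y$ of $q$ on $R$.
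\end{enumerate}
The system is \emph{PI} if $\rho(R)$ is PI. It \emph{satisfies} a set $\cK$ of multilinear polynomials if they all vanish on $\rho(A)$.
\end{definition}

Given a system and a subspace $B$ as in (ii), we can choose a linear map $\alpha_0:R\to A$ such that $\rho(y-\alpha_0(y))\in B$ for all $y$ in the span of the values of $q$. Then
\begin{equation}\label{eq:basic}
\rho\bigl(g(y_1-\alpha_0(y_1),\dots,y_d-\alpha_0(y_d))\bigr)=0
\end{equation}
for all values $y_1,\dots,y_d$ of $q$.

\begin{lemma}\label{lem:inherit}
Let $(R,A,V)$ be a system, let $R'\subseteq R$ be a $*$-stable subalgebra containing $A$, and let $V'$ be a module over $\rho(R')$. Then $(R',A,V')$ is a system.
\end{lemma}

\begin{proof}
If $y$ is a value of $q$ on $R'$ and $\rho(y)=\rho(a)+b$ with $a\in A$ and $b\in B$, then $b\in\rho(R')$. So the image of $B\cap\rho(R')$ in $\End_C(V')$ has the required properties.
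\end{proof}

Both main theorems will follow from the next one. Its proof ends in Section~\ref{sec:elimination}.

\begin{theorem}\label{thm:systems}
Every system is PI.
\end{theorem}

\subsection{The universal system}

Let $\Sigma$ be the smallest alphabet that contains letters $x_i,x_i^*$ for $i\ge1$ and a new letter $\alpha(w)$ for every nonempty word $w$ in $\Sigma$. Let $\cR$ be the free associative $C$-algebra on $\Sigma$, without unit. It has countable dimension. Give it the involution that exchanges $x_i$ and $x_i^*$ and sends $\alpha(w)$ to $-\alpha(w)$. Extend $\alpha$ linearly to $\cR$, and let $\cA\subseteq K(\cR)$ be the Lie subalgebra generated by $\alpha(\cR)$.

Counting the occurrences of each $x_i$, with or without a star and including those inside the letters $\alpha(w)$, makes $\cR$ and $\cA$ multigraded. Every nonempty word has nonzero multidegree.

Let $\cK$ be a set of multilinear polynomials of positive degree over $C$, with $f\in\cK$. Define $J(\cK)$ to be the two-sided ideal of $\cR$ generated by the values on $\cA$ of the members of $\cK$ and by the elements
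\[
g(y_1-\alpha(y_1),\dots,y_d-\alpha(y_d)),
\]
where the $y_i$ are values of $q$ on $\cR$. These generators depend multilinearly on their arguments. Hence $J(\cK)$ is multigraded, and its formation commutes with extension of scalars.

The triple $(\cR,\cA,\cR^1/J(\cK))$ is a system satisfying $\cK$: take for $B$ the span of the images of the elements $y-\alpha(y)$, with $y$ a value of $q$. Conversely, let $(R,A,V)$ satisfy $\cK$, and choose $\alpha_0$ as above. Any assignment $x_i\mapsto r_i\in R$ extends to a $*$-homomorphism $\cR\to R$ that intertwines $\alpha$ and $\alpha_0$. By \eqref{eq:basic}, this \emph{evaluation} maps $J(\cK)$ into $\ker\rho$.

\begin{definition}
The set $\cK$ is \emph{admissible} if $J(\cK)$ contains no nonzero multilinear polynomial in the letters $x_1,x_2,\dots$ alone.
\end{definition}

By the preceding paragraph, $\cK$ is admissible if and only if some system satisfying $\cK$ is not PI. Admissibility is unchanged by taking linear spans and by extending scalars. It also passes to unions of chains, since membership in an ideal involves finitely many generators.

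\subsection{An extremal counterexample}

For a vector space $V$ over $C$, let $F\subseteq\End_C(V)$ be the ideal of operators of finite rank, and put $Q=\End_C(V)/F$. An algebra of operators is \emph{dense} if its elements can take arbitrarily prescribed values on any finite linearly independent set.

\begin{proposition}\label{prop:extremal}
Suppose that Theorem~\ref{thm:systems} fails. Then there is a system $(R,A,V)$ over an infinite field $C$ with the following properties, where $\cK$ is the set of all multilinear polynomials vanishing on $\rho(A)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The space $V$ is infinite-dimensional, $\rho(R)$ is dense, and the image of $R$ in $Q$ is not PI.
\item If $c\notin\cK$ is multilinear of positive degree, then $\cK\cup\{c\}$ is not admissible.
\item Every such $c$ has a value of infinite rank on $\rho(A)$.
\end{enumerate}
\end{proposition}

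\begin{proof}
By assumption, $\cK_0=\{f\}$ is admissible over $\bfk_0=\bfk$. For $n=1,2,\dots$, choose a field $\bfk_n\supseteq\bfk_{n-1}$ and an admissible set $\cK_n\supseteq\cK_{n-1}$ over $\bfk_n$ whose members of degree $n$ span a space of the largest possible dimension. Here polynomials of degree $n$ are written in $n$ fixed variables, so this dimension is at most $n!$. Let $C_0$ be an uncountable algebraically closed field containing all $\bfk_n$. The union $\cK_\infty$ of the $\cK_n$ is admissible. Over any extension of $C_0$, every admissible set containing $\cK_\infty$ lies in its linear span.

Consider the $C_0$-algebra $\cR/J(\cK_\infty)$. Its dimension is less than the cardinality of $C_0$. Therefore its Jacobson radical is nil, and the endomorphism ring of each simple module is $C_0$ \cite{Am56}. By Jacobson's density theorem, it acts densely on each simple module.

Suppose that all simple modules have dimension at most $n$. Then the standard polynomial $s_{2n}(x_1,\dots,x_{2n})$ lies in the radical, so one of its powers lies in $J(\cK_\infty)$. By evaluation, every system satisfying $\cK_\infty$ is then PI, contrary to admissibility. Thus there are simple modules $V_k$ with $\dim V_k\ge k$ for all $k$.

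Take the ultraproduct of the systems $(\cR,\cA,V_k)$ with respect to a nonprincipal ultrafilter. It is a system $(R,A,V)$ over the ultrapower $C$ of $C_0$, and it satisfies $\cK_\infty$. A finite independent subset of $V$ is represented by independent subsets of almost all $V_k$. Hence $\rho(R)$ is dense, and clearly $\dim V=\infty$.

Let $h$ be a multilinear polynomial over $C$ in which $x_1\cdots x_n$ has coefficient one. Represent it by polynomials $h_k$ over $C_0$ with the same property. In $V_k$, choose independent vectors $v_{i,j}$ with $0\le i\le n$ and $1\le j\le k/(n+1)$. Choose $r_i\in\cR$ sending each $v_{i,j}$ to $v_{i-1,j}$ and the other chosen vectors to zero. Then $h_k(r_1,\dots,r_n)v_{n,j}=v_{0,j}$. So $h$ has a value of infinite rank on $\rho(R)$, which proves (i).

By (i), $\cK$ is admissible. It therefore has the same span as $\cK_\infty$, and (ii) follows. Finally, $(R,A,Q)$ is a system by Lemma~\ref{lem:inherit}, and it is not PI by (i). If all values of $c$ had finite rank, this system would satisfy $\cK\cup\{c\}$. So (ii) implies (iii).
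\end{proof}

From now until the end of the proof of Theorem~\ref{thm:systems}, we assume that the theorem fails and fix $C$, $(R,A,V)$ and $\cK$ as in Proposition~\ref{prop:extremal}. Linear algebra is over $C$. We omit $\rho$ when an element of $R^1$ is applied to a vector.

\section{Generalized identities of dense algebras}\label{sec:dense}

We show that every multilinear generalized $*$-identity of $\rho(R)$ is trivial modulo finite rank. The argument is a version of Amitsur's \cite{Am65,Am69}; see \cite{BMM} for the general theory. We give a proof in the form needed later.

\subsection{Locally independent operators}

The first lemma is due to Amitsur \cite{Am65}, with the bound of Bre\v{s}ar and \v{S}emrl \cite{BS}.

\begin{lemma}\label{lem:rank}
Let $T_1,\dots,T_t:X\to Y$ be linear maps over an infinite field. If every nontrivial linear combination of them has rank at least $t$, then $T_1v,\dots,T_tv$ are independent for some $v\in X$.
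\end{lemma}

\begin{proof}
Choose $v$ so that the span $Y_0$ of the $T_jv$ has maximal dimension $s$, and suppose that $s<t$. We may assume that $T_1v,\dots,T_sv$ is a basis of $Y_0$. Some nontrivial combination $T$ kills $v$, and there is $u$ with $Tu\notin Y_0$. The vectors $T_1(v+\lambda u),\dots,T_s(v+\lambda u),Tu$ are independent for $\lambda=0$, hence for some $\lambda\ne0$. Since $T(v+\lambda u)=\lambda Tu$, this contradicts maximality.
\end{proof}

For a finite-dimensional subspace $U\subseteq V$, put
\[
\fr(U)=\{x\in R:x^*U=0\},\qquad W(U)=\operatorname{span}\fr(U)V.
\]
Note that $\fr(U)$ is a right ideal of $R$.

\begin{lemma}\label{lem:W}
If $r\in\rho(R^1)$ has infinite rank, so does its restriction to $W(U)$.
\end{lemma}

\begin{proof}
Let $P=\ker\rho$. If $P^*\not\subseteq P$, then $\fr(U)$ contains the ideal $P^*$, and $P^*V=V$. So we may assume $P^*=P$. The involution then descends to $\rho(R)$. Put $I=\rho(R)\cap F$.

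Suppose that $I\ne0$. Every nonzero ideal of $\rho(R)$ is dense, so it contains an operator that is the identity on any given finite-dimensional subspace. It follows that $I$ is the smallest nonzero ideal, and hence $I^*=I$. Choose $e\in R$ with $\rho(e)\in I$ acting as the identity on $U$. Then $y-e^*y\in\fr(U)$ for all $y\in R$. Thus $W(U)$ contains $(1-e^*)V$, which has finite codimension, and the assertion follows.

Suppose that $I=0$ and that $r$ has finite rank on $W(U)$. Then $r\rho(\fr(U))\subseteq I=0$. Choose $y\in R$ with $r'=\rho(y)r\ne0$. Applying the involution to $r'\rho(\fr(U))=0$ shows that every element of $R$ killing $U$ also kills $r'^*V$. By density, $r'^*V\subseteq U$. So $0\ne r'^*\in I$, a contradiction.
\end{proof}

\subsection{Vanishing of coefficient tensors}

\begin{proposition}\label{prop:gpi}
Let $\Phi(x_1,\dots,x_n)$ be a finite sum of expressions
\[
r_0z_1r_1\cdots z_nr_n,
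\]
where $r_i\in\rho(R^1)$ and $z_1\cdots z_n$ is a $*$-word on $\{1,\dots,n\}$. Suppose that $\Phi$ acts as zero on $V$ for all $x_1,\dots,x_n\in R$. Then, for each $*$-word, the sum of the corresponding tensors $r_0\otimes\dots\otimes r_n$ is zero in $Q^{\otimes(n+1)}$.
\end{proposition}

\begin{proof}
After permuting the variables and replacing some $x_j$ by $x_j^*$, it suffices to treat the word $x_n\cdots x_1$. Let $\cC$ be the span of all coefficients in $\Phi$. Put $\cC_0=\cC\cap F$, and let $c_1,\dots,c_t$ be a basis of a complement to $\cC_0$ in $\cC$. We may assume $t\ge1$.

Put $U_{-1}=0$. By Lemmas~\ref{lem:rank} and~\ref{lem:W}, we can successively choose $v_i\in W(U_{i-1})$, for $0\le i\le n$, so that $\cC_0v_i=0$ and $c_1v_i,\dots,c_tv_i$ are independent modulo $U_{i-1}$. At each step we set $U_i=U_{i-1}+\cC v_i$.

Fix indices $j_0,\dots,j_{n-1}$. For $1\le i\le n$, there is $x_i\in R$ with
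\begin{equation}\label{eq:staircase}
x_i^*U_{i-1}=0,\qquad x_iU_{i-2}=0,\qquad x_ic_jv_{i-1}=\delta_{j,j_{i-1}}v_i.
\end{equation}
Indeed, write $v_i=\sum_ky_ku_k$ with $y_k\in\fr(U_{i-1})$ and $u_k\in V$. By density, choose $y'_k\in R$ with $y'_kU_{i-2}=0$ and $y'_kc_jv_{i-1}=\delta_{j,j_{i-1}}u_k$. Then $x_i=\sum_ky_ky'_k$ satisfies \eqref{eq:staircase}.

Apply $\Phi(x_1,\dots,x_n)$ to $v_0$. Read a $*$-word other than $x_n\cdots x_1$ from the right, and let the first deviation occur in position $i$. The letter in that position is $x_i^*$, or it is $x_k$ or $x_k^*$ with $k>i$. It is applied to a vector of $U_{i-1}$ and kills it by \eqref{eq:staircase}.

Only the word $x_n\cdots x_1$ remains. It contributes $\sum_j\lambda_jc_jv_n$, where $\lambda_j$ is the coefficient of $c_j\otimes c_{j_{n-1}}\otimes\dots\otimes c_{j_0}$ in the image of its tensor in $Q^{\otimes(n+1)}$. Hence all $\lambda_j$ vanish.
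\end{proof}

\section{Multilinear polynomials on the Lie summand}\label{sec:multilinear}

We establish three facts about the multilinear polynomials on $A$. They have no zero divisors, their variables cannot be moved between tensor factors, and their dimensions grow slowly. The first two facts use extremality.

For a finite set $N$, let $P(N)$ be the space of multilinear polynomials in variables $a_i$, $i\in N$, with $P(\varnothing)=C$. Let $E(N)$ be its quotient by the polynomials that vanish on $\rho(A)$, and put $e_n=\dim E(N)$ for $|N|=n$. For disjoint $N$ and $M$ there is a product
\[
E(N)\times E(M)\longrightarrow E(N\sqcup M).
\]
For $p\in P(N)$, let $p^\dagger$ be $(-1)^{|N|}$ times the reversal of $p$. Since $A\subseteq K(R)$, we have $p(a)^*=p^\dagger(a)$ for $a\in A^N$.

Write $\Mult(X^N,Y)$ for the space of multilinear maps $X^N\to Y$. Each $c\in E(N)$ defines a map $\bar c\in\Mult(A^N,Q)$. By Proposition~\ref{prop:extremal}, $\bar c\ne0$ whenever $c\ne0$.

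\subsection{Absence of zero divisors}

Enlarging a summand by a one-sided ideal is a standard device for sums of rings; compare \cite{Kegel}. We adapt it to a Lie summand and an involution.

\begin{proposition}\label{prop:domain}
Let $N$ and $M$ be disjoint. If $u\in E(N)$ and $v\in E(M)$ are nonzero, then $uv\ne0$.
\end{proposition}

\begin{proof}
We may assume that $N$ and $M$ are nonempty. Represent $u$ and $v$ by polynomials, and suppose that $uv$ vanishes on $\rho(A)$. Let $Z\subseteq R$ be the span of the values of $v$ on $A$. Commutation with an element of $A$ is a derivation that preserves $A$, so $[A,Z]\subseteq Z$. Hence $V_0=\operatorname{span}ZV$ is stable under $A$, and all values of $u$ on $A$ kill $V_0$.

We will find a $*$-stable subalgebra $R'\supseteq A$ that preserves $V_0$ and whose image in $\End_C(V_0)$ is not PI. By Lemma~\ref{lem:inherit}, $(R',A,V_0)$ is then a system that satisfies $\cK\cup\{u\}$ and is not PI. This contradicts Proposition~\ref{prop:extremal}(ii). Let $h$ be any nonzero multilinear polynomial, of degree $n$.

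Suppose first that $Z^*Z$ acts as zero. Let $R'$ be generated by $A$, $ZR$ and $RZ^*$. It is $*$-stable, and it preserves $V_0$ because $RZ^*V_0=0$. Choose $z\in Z$ of infinite rank on $V$. The coefficient tensors of
\[
h(zx_1,\dots,zx_n)z
\]
are scalar multiples of $z\otimes\dots\otimes z$, and not all the scalars are zero. By Proposition~\ref{prop:gpi}, this expression does not vanish identically on $V$. So $h$ is not an identity of $R'$ acting on $V_0$.

Suppose next that $Z^*Z$ does not act as zero. This space is spanned by the values of the multilinear polynomial $v^\dagger(a')v(a)$ in two disjoint sets of variables. By Proposition~\ref{prop:extremal}(iii), there are $z,z_1\in Z$ such that $z_1^*z$ has infinite rank. Then $z$ has infinite rank too. Let $R'$ be generated by $A$ and $ZRZ^*$. It is $*$-stable and preserves $V_0$. The coefficient tensors of
\[
h(zx_1z_1^*,\dots,zx_nz_1^*)z
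\]
are multiples of $z\otimes z_1^*z\otimes\dots\otimes z_1^*z$, and we conclude as before.
\end{proof}

\subsection{Separation of variables}

Call a multilinear map $X^N\to Q$ \emph{degenerate} if it is a finite sum of maps
\[
(x_i)_{i\in N}\longmapsto\lambda(x_I)\,\mu(x_{N\setminus I}),
\]
where $\varnothing\ne I\subseteq N$, the map $\lambda$ is multilinear with values in $C$, and $\mu$ is multilinear with values in $Q$. The set $I$ may vary from one summand to another.

\begin{lemma}\label{lem:degenerate}
If $0\ne c\in E(N)$, then $\bar c$ is not degenerate.
\end{lemma}

\begin{proof}
For $N=\varnothing$, only the zero map is degenerate. Let $|N|=k\ge1$, and suppose that $\bar c$ is degenerate. By Proposition~\ref{prop:extremal}(ii), the ideal $J(\cK\cup\{c\})$ contains a nonzero multilinear polynomial $h(x_1,\dots,x_n)$. By the multigrading, $h$ is congruent modulo $J(\cK)$ to a linear combination of elements
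\[
w\,c(b_1,\dots,b_k)\,w'.
\]
Here $w,w'$ are possibly empty words, the $b_i\in\cA$ are multihomogeneous, and the whole expression has degree one in each of $x_1,\dots,x_n$. Each $b_i$ involves at least one variable. Evaluating in $R$ and passing to $Q$, we see that the map $R^n\to Q$ defined by $h$ is degenerate. Write it as
\begin{equation}\label{eq:degenerate}
\sum_{\nu=1}^t\lambda_\nu(x_{I_\nu})\,\mu_\nu(x_{\{1,\dots,n\}\setminus I_\nu}),\qquad I_\nu\ne\varnothing.
\end{equation}

For $\ell\ge1$ and a permutation $\sigma$ of $\{1,\dots,n\ell\}$, consider the ordered product
\[
H_\sigma=\prod_{i=1}^{\ell}h\bigl(x_{\sigma(ni-n+1)},\dots,x_{\sigma(ni)}\bigr).
\]
There are $(n\ell)!/(n!)^\ell$ permutations that are increasing on each of the $\ell$ blocks. The corresponding polynomials $H_\sigma$ have pairwise disjoint sets of monomials. By Proposition~\ref{prop:extremal}(i), they define linearly independent maps $R^{n\ell}\to Q$.

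On the other hand, \eqref{eq:degenerate} expands each $H_\sigma$ into maps $H_{\sigma,\boldsymbol\nu}$, indexed by $\boldsymbol\nu\in\{1,\dots,t\}^\ell$. For fixed $\boldsymbol\nu$, some $\lambda_\nu$ occurs at least $\lceil\ell/t\rceil$ times. Permuting the argument lists of these scalar factors changes $\sigma$ but not the map. So there are at most $t^\ell(n\ell)!/\lceil\ell/t\rceil!$ distinct maps $H_{\sigma,\boldsymbol\nu}$. Comparing the two counts gives
\[
\lceil\ell/t\rceil!\le(t\cdot n!)^\ell,
\]
which is false for large $\ell$.
\end{proof}

\begin{proposition}\label{prop:separation}
For every finite set $N$ and every $n\ge0$, the evaluation map
\[
\bigoplus_{N=N_0\sqcup\dots\sqcup N_n}E(N_0)\otimes\dots\otimes E(N_n)
\longrightarrow\Mult\bigl(A^N,Q^{\otimes(n+1)}\bigr)
\]
is injective. The sum runs over ordered decompositions, with empty parts allowed.
\end{proposition}

\begin{proof}
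The case $n=0$ was noted above. By induction, it suffices to show that
\[
\bigoplus_{I\subseteq N}E(I)\otimes\Mult(A^{N\setminus I},Y)\longrightarrow\Mult(A^N,Q\otimes Y)
\]
is injective for every vector space $Y$. Let $(T_I)$ be a nonzero element of the kernel, and choose $I$ maximal under inclusion with $T_I\ne0$. Write $T_I=\sum_jc_j\otimes\mu_j$, where $c_1\ne0$ and the $\mu_j$ are independent. There are finitely many $\xi_l\in A^{N\setminus I}$ and $\varphi_l\in Y^*$ such that
\[
\sum_l\varphi_l(\mu_j(\xi_l))=\delta_{1j}.
\]

In the relation $\sum_JT_J=0$, substitute $\xi_l$ for the variables outside $I$, apply $\id\otimes\varphi_l$, and sum over $l$. The term $T_I$ becomes $\bar c_1$. If $J\ne I$ and $T_J\ne0$, then $I\setminus J\ne\varnothing$, and $T_J$ becomes a sum of maps of the form $\lambda(a_{I\setminus J})\mu(a_{I\cap J})$ with $\lambda$ scalar. So $\bar c_1$ is degenerate, contrary to Lemma~\ref{lem:degenerate}.
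\end{proof}

\subsection{Growth}

The following estimate is a form of the theorem of Grishkov and Razmyslov on codimensions of Lie varieties \cite{Gri,Raz}. For bounds by iterated exponentials, see Petrogradsky \cite{Pet}. We include the short proof, which does not use our standing assumption.

\begin{lemma}\label{lem:entire}
Let $H$ be a Lie subalgebra of an associative algebra. Suppose that a nonzero multilinear associative polynomial of degree $k$ vanishes on $H$. Then the multilinear associative polynomials of degree $n$ span a space of functions on $H^n$ of dimension at most $D_k(n)$, where the numbers $D_k(n)$ depend only on $k$ and $n$, and
\[
\lim_{n\to\infty}\bigl(D_k(n)/n!\bigr)^{1/n}=0.
\]
\end{lemma}

\begin{proof}
Order the variables. Call a multilinear word \emph{$k$-decomposable} if it has a subword $w_1\cdots w_k$ in which each $w_i$ is nonempty and begins with its largest letter, and these first letters decrease. Let $D_k(n)$ count the multilinear words on $n$ letters that are not $k$-decomposable.

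We may assume that $a_1\cdots a_k$ has coefficient one in the identity. Substitute for $a_i$ the left-normed commutator of the letters of $w_i$. The result is $w_1\cdots w_k$ plus a combination of lexicographically smaller words. Hence the words that are not $k$-decomposable span the space in question.

Write such a word on $n+1$ letters as $w'aw''$, where $a$ is the largest letter. If $k\ge2$, then $w'$ is not $k$-decomposable and $w''$ is not $(k-1)$-decomposable. Therefore
\[
D_k(n+1)\le\sum_{i=0}^n\binom niD_k(i)D_{k-1}(n-i).
\]
Put $F_k(s)=\sum_nD_k(n)s^n/n!$. Then $F_1=1$, and $F_k$ is bounded coefficientwise by $\exp\int_0^sF_{k-1}$. By induction, $F_k$ is entire.
\end{proof}

If $\rho(A)\ne0$, then $e_1=1$, and Proposition~\ref{prop:domain} gives
\begin{equation}\label{eq:monotone}
1=e_0\le e_1\le e_2\le\cdots.
\end{equation}

\begin{lemma}\label{lem:square}
Suppose that $\rho(A)\ne0$. For every integer $\ell\ge0$ and every $\kappa\ge1$, there is $i\ge1$ with
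\[
\binom{2i}{i}e_i^2>\kappa\,e_{2i+\ell}.
\]
\end{lemma}

\begin{proof}
Otherwise the positive numbers $b_n=e_n/n!$ satisfy
\[
b_i^2\le\kappa(2i+\ell)^\ell b_{2i+\ell}\qquad(i\ge1).
\]
Put $n_j=2^j(\ell+1)-\ell$, so that $n_{j+1}=2n_j+\ell$. Then
\[
2^{-j-1}\log b_{n_{j+1}}\ge2^{-j}\log b_{n_j}-2^{-j-1}\log\bigl(\kappa n_{j+1}^\ell\bigr).
\]
The last terms have a finite sum, so $2^{-j}\log b_{n_j}$ is bounded below. Hence $b_n^{1/n}$ does not tend to zero. This contradicts Lemma~\ref{lem:entire} for $H=\rho(A)$.
\end{proof}

\section{Elimination and proofs of the main theorems}\label{sec:elimination}

We now remove the unknown map $\alpha_0$ from \eqref{eq:basic}. We first construct an operator that distinguishes two separated coefficients from two merged ones. We then apply it once for each incomplete $*$-word.

\subsection{An operator on two coefficients}

A polynomial $p\in P(I)$ can act on $c\in E(N)$, for $I$ disjoint from $N$, by any of the four \emph{rules}
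\[
c\longmapsto pc,\qquad c\longmapsto cp,\qquad c\longmapsto p^\dagger c,\qquad c\longmapsto cp^\dagger.
\]
Once a rule is chosen for each tensor factor, an element $\Theta\in P(I)\otimes P(I')$ sends $\tau\in E(N)\otimes E(N')$ to an element
\[
\Theta\cdot\tau\in E(N\sqcup I)\otimes E(N'\sqcup I').
\]

\begin{lemma}\label{lem:operator}
Suppose that $\rho(A)\ne0$. Let $0\ne\tau\in E(N)\otimes E(N')$, choose a rule for each factor, and let $\ell\ge0$. There are a finite set $M$ of new indices and tensors
\[
\Theta_I=\sum_\nu p_{I,\nu}\otimes p'_{I,\nu}\in P(I)\otimes P(M\setminus I),\qquad I\subseteq M,
\]
such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_{I,\nu}p_{I,\nu}(a)\,b_1\cdots b_j\,p'_{I,\nu}(a)$ acts as zero on $V$ for all $a\in A^M$, all $0\le j\le\ell$ and all $b_1,\dots,b_j\in A$;
\item $\Theta_I\cdot\tau\ne0$ for some $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
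Take $|M|=2i$, and use only subsets $I$ of size $i$. Condition (i) says that $(\Theta_I)$ lies in the kernel of a linear map. By \eqref{eq:monotone}, this map has rank at most
\[
e_{2i}+\dots+e_{2i+\ell}\le(\ell+1)e_{2i+\ell}.
\]

Write $\tau=\sum_{j=1}^tc_j\otimes c'_j$, where both families $(c_j)$ and $(c'_j)$ are independent. We claim that, for each $I$, the map $\Theta_I\mapsto\Theta_I\cdot\tau$ has rank at least $e_i^2/(2t)$. Since $\dagger$ is a bijection on polynomials, this rank equals that of
\[
T=\sum_{j=1}^tT_j\otimes T'_j\quad\text{on}\quad E(I)\otimes E(M\setminus I).
\]
Here $T_j$ and $T'_j$ are multiplication by $c_j$ and $c'_j$, on the sides prescribed by the rules. By Proposition~\ref{prop:domain}, every nontrivial combination of the $T_j$ is injective, and the same holds for the $T'_j$.

Suppose that $e_i\ge t$, and put $s=\lfloor e_i/t\rfloor$. We can choose $y_1,\dots,y_s\in E(I)$ so that all $T_jy_k$ are independent. Indeed, after $k<s$ choices, every nontrivial combination of the $T_j$ has rank at least $e_i-kt\ge t$ modulo the vectors already obtained, and Lemma~\ref{lem:rank} gives the next choice. The map $T$ is injective on $\operatorname{span}(y_1,\dots,y_s)\otimes E(M\setminus I)$. So its rank is at least $se_i\ge e_i^2/(2t)$.

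Suppose that $e_i<t$. Choose $0\ne y\in E(I)$ and a functional $\varphi$ with $\varphi(T_1y)\ne0$. The map $\sum_j\varphi(T_jy)T'_j$ is injective, so $T$ has rank at least $e_i\ge e_i^2/t$. This proves the claim.

Consequently $(\Theta_I)\mapsto(\Theta_I\cdot\tau)$ has rank at least $\binom{2i}{i}e_i^2/(2t)$. By Lemma~\ref{lem:square}, this exceeds $(\ell+1)e_{2i+\ell}$ for some $i$. For that $i$, the map cannot vanish on the kernel defined by (i).
\end{proof}

\subsection{Functional identities with coefficients in the summand}

Fix $n\ge1$, and let $N$ be a finite set. Let $\Phi(x;a)$ be a polynomial that is multilinear in $x_1,\dots,x_n$, with stars allowed, and in the $a_i$ for $i\in N$. To a monomial of the form $u_0x_1u_1\cdots x_nu_n$, with the $u_i$ words in the $a$-variables, attach the tensor $u_0\otimes\dots\otimes u_n$. To all other monomials attach zero. This defines
\[
\tau(\Phi)\in\bigoplus_{N=N_0\sqcup\dots\sqcup N_n}E(N_0)\otimes\dots\otimes E(N_n).
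\]

Let $w=z_1\cdots z_k$ be a $*$-word on a \emph{proper} subset $S$ of $\{1,\dots,n\}$, possibly empty. A \emph{$w$-term} is a constant multiple of a function $R^n\times A^N\to\End_C(V)$ of the form
\[
\rho(u_0z_1u_1\cdots z_ku_k).
\]
Here each $u_i$ is a finite, possibly empty, product of $A$-valued functions. These functions may depend arbitrarily on $a$ and on the $x_j$ with $j\notin S$, but not on the $x_j$ with $j\in S$.

\begin{proposition}\label{prop:elimination}
Suppose that $\rho(A)\ne0$. If the function $\rho(\Phi(x;a))$ is a finite sum of $w$-terms, for various $w$, then $\tau(\Phi)=0$.
\end{proposition}

\begin{proof}
We use induction on the number of words $w$ that occur, for all $N$ and $\Phi$ simultaneously. If no word occurs, apply Proposition~\ref{prop:gpi} for each fixed $a\in A^N$. It shows that $\tau(\Phi)$ evaluates to zero in $Q^{\otimes(n+1)}$. By Proposition~\ref{prop:separation}, $\tau(\Phi)=0$.

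Now let $w=z_1\cdots z_k$ be a word that occurs, and suppose that $\tau(\Phi)\ne0$. Number the sides of the letters as follows. The letter $x_j$ has $j-1$ on its left and $j$ on its right, while $x_j^*$ has $j$ on its left and $j-1$ on its right. The beginning of the word has number $0$, and its end has number $n$. Each position $u_0,\dots,u_k$ then receives one number from its left neighbour and one from its right neighbour.

If these two numbers agreed at every position, $w$ would describe a walk from $0$ to $n$ using only the edges $\{j-1,j\}$ with $j\in S$. This is impossible because $S$ is a proper subset. So some position $u_i$ receives distinct numbers $s$ and $s'$, from the left and from the right respectively.

For multilinear polynomials $p,p'$ in disjoint sets of new $a$-variables, define an operation $O(p,p')$ on our identity by performing both of the following steps.
\begin{itemize}
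\item If $i=0$, multiply on the left by $p$. If $z_i=x_j$, substitute $x_jp$ for $x_j$. If $z_i=x_j^*$, substitute $p^\dagger x_j$ for $x_j$.
\item If $i=k$, multiply on the right by $p'$. If $z_{i+1}=x_j$, substitute $p'x_j$ for $x_j$. If $z_{i+1}=x_j^*$, substitute $x_jp'^\dagger$ for $x_j$.
\end{itemize}
This operation has three properties.

First, in every $w$-term it replaces $u_i$ by $pu_ip'$ and changes nothing else. Indeed, only variables $x_j$ with $j\in S$ are altered, and the $A$-valued functions in a $w$-term do not depend on them.

Second, for any $w'$, it sends a $w'$-term to a finite sum of $w'$-terms. If an altered variable occurs in $w'$, new factors from $A$ appear next to it. If it does not occur in $w'$, the $A$-valued functions change, but they remain independent of the variables of $w'$.

Third, it changes $\tau(\Phi)$ by letting $p$ act on the tensor factor with index $s$ and $p'$ on the factor with index $s'$. Each action is by one of the four rules, and the rules do not depend on $p$ and $p'$.

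Choose a nonzero component $\tau_0$ of $\tau(\Phi)$, belonging to a decomposition $N_0\sqcup\dots\sqcup N_n$. Applying suitable functionals to the factors other than $s$ and $s'$ gives a nonzero tensor $\tau_1\in E(N_s)\otimes E(N_{s'})$. Let $\ell$ bound the number of factors of $u_i$ in all the $w$-terms. Take $M$ and $(\Theta_I)$ from Lemma~\ref{lem:operator} for $\tau_1$ and $\ell$, with $M$ disjoint from $N$. Apply
\[
\sum_{I,\nu}O(p_{I,\nu},p'_{I,\nu})
\]
to the identity, and let $\Phi'$ be the resulting polynomial.

By Lemma~\ref{lem:operator}(i) and the first two properties, $\rho(\Phi')$ is a sum of terms in which $w$ no longer occurs and no new word occurs. By induction, $\tau(\Phi')=0$. However, consider the component of $\tau(\Phi')$ obtained by adjoining $I$ to $N_s$ and $M\setminus I$ to $N_{s'}$. Since $s\ne s'$, this component is exactly the result of letting $\Theta_I$ act on $\tau_0$. Our functionals send it to $\Theta_I\cdot\tau_1$, which is nonzero for some $I$. This is a contradiction.
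\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
We derive a contradiction from the system of Proposition~\ref{prop:extremal}. Put $n=dm$, let $y_i=q(x_{mi-m+1},\dots,x_{mi})$, and set $\Phi=g(y_1,\dots,y_d)$. This is a nonzero multilinear $*$-polynomial.

Expand \eqref{eq:basic}. Apart from $\Phi$, every summand contains $\alpha_0(y_i)$ for a nonempty set of indices $i$. Expanding the remaining $y_i$ into $*$-words expresses $\rho(\Phi)$ as a finite sum of $w$-terms, each with at least one factor from $A$. Permuting the variables and replacing some $x_j$ by $x_j^*$ preserves this form. So we may assume that $x_1\cdots x_n$ has a nonzero coefficient in $\Phi$, that is, $\tau(\Phi)\ne0$.

If $\rho(A)\ne0$, this contradicts Proposition~\ref{prop:elimination}. If $\rho(A)=0$, then $\rho(\Phi)$ vanishes identically, which contradicts Proposition~\ref{prop:gpi}.
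\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
In case (ii), $(R,A,R^1)$ is a system with a faithful representation. In case (i), give $R\times R^{\mathrm{op}}$ the exchange involution, and let it act on $R^1$ through the first factor. Together with the Lie subalgebra $\{(a,-a):a\in A\}$, this is a system whose algebra of operators is $R$. In both cases $R$ is PI by Theorem~\ref{thm:systems}.

Suppose that there were no bound on the degree. Then, for some fixed degrees of $f$, $g$ and $q$, there would be examples $R_k$, over possibly different fields, such that $R_k$ has no multilinear identity of degree at most $k$. We may assume that they all belong to the same case. A nonprincipal ultraproduct of them satisfies the hypotheses over the ultraproduct of the fields. It therefore has a nonzero multilinear identity. This gives an identity of the same degree for almost all $R_k$, a contradiction.
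\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
By linearization, $A$ and $B$ satisfy nonzero multilinear Lie identities. Let $R'$ be the associative subalgebra generated by $L$. The formula
\[
[u_1\cdots u_k,r]=\sum_{i=1}^k[u_i,\,u_{i+1}\cdots u_k\,r\,u_1\cdots u_{i-1}]
\]
shows that $[R',R]\subseteq[L,R]$. If $L$ is an ideal of $R^{(-)}$, then $[R',R']\subseteq L=A+B$. So Theorem~\ref{thm:values}(i) applies to $R'$ with $q=[x_1,x_2]$.

Let $L$ be an ideal of $K(R)$. Then $R'$ is $*$-stable. For $u\in L$ and $r\in R$, we have
\[
[u,r]-[u,r]^*=[u,r-r^*]\in L.
\]
Hence, for $x\in R'$ and $y\in K(R)$,
\[
[x-x^*,y]=[x,y]-[x,y]^*\in L.
\]
So Theorem~\ref{thm:values}(ii) applies to $R'$ with $q=[x_1-x_1^*,x_2-x_2^*]$.

In both cases $R'$ has an identity of bounded degree $k$. The multilinear Lie polynomials of degree $n$ form a space of dimension $(n-1)!$. By Lemma~\ref{lem:entire}, $D_k(n)<(n-1)!$ for some $n$ depending only on $k$. Thus $L$ satisfies a nontrivial Lie identity of degree $n$.
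\end{proof}

\section{Examples}\label{sec:examples}

The first example illustrates the difference between Lie summands and associative summands. The other two show the role of the hypotheses.

\begin{example}\label{ex:weyl}
Let $R$ be the $n$-th Weyl algebra in characteristic zero, $n\ge1$. The differential operators of order at most one form a Lie subalgebra $A$. It is an extension of the polynomial vector fields by an abelian ideal, so it is PI \cite{Raz}. It is not solvable, and it generates $R$, which is not PI. By Theorem~\ref{thm:values}, no vector space complement to $A$ satisfies a nonzero multilinear identity. By Theorem~\ref{thm:lie}, $R^{(-)}$ is not a sum of any two PI Lie subalgebras.
\end{example}

\begin{example}
In the first Weyl algebra, the Heisenberg algebra $L=\langle x,\partial,1\rangle$ is the sum of the abelian subalgebras $\langle x,1\rangle$ and $\langle\partial\rangle$. It generates an associative algebra that is not PI. So the associative conclusion of Theorem~\ref{thm:lie} fails for Lie subalgebras that are not ideals.
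\end{example}

\begin{example}
The algebra $\mathfrak{sl}_\infty$ is the sum of its upper triangular and its strictly lower triangular subalgebras. Both are locally solvable, but $\mathfrak{sl}_\infty$ is not PI. So it is not enough that each finitely generated subalgebra of the summands satisfies an identity.
\end{example}

\section{Simple Lie algebras and Rota--Baxter operators}\label{sec:applications}

We extend Theorem~\ref{thm:lie} across central extensions and combine it with Zelmanov's classification of finitely graded simple Lie algebras. We then apply it to the factorizations defined by Rota--Baxter operators.

\subsection{Classical types and finite gradings}

Say that a Lie algebra $\fg$ is \emph{of classical type} if $\fg/Z_1\cong L/Z_2$, where $L$ is an ideal of some $R^{(-)}$ or $K(R)$, and $Z_1\subseteq\fg$ and $Z_2\subseteq L$ are central ideals. No finiteness condition is imposed on $R$.

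\begin{corollary}\label{cor:classical}
A Lie algebra of classical type that is a sum of two PI subalgebras is PI.
\end{corollary}

\begin{proof}
Quotients and central extensions of PI Lie algebras are PI. Project the two summands to $L/Z_2$ and take their preimages in $L$. By Theorem~\ref{thm:lie}, $L$ is PI. Hence so are $\fg/Z_1$ and $\fg$.
\end{proof}

We use the following theorem of Zelmanov \cite{Zel}. Let $\fg=\bigoplus_{|i|\le n}\fg_i$ be a simple Lie algebra with a $\mathbb Z$-grading such that $\fg\ne\fg_0$, over a field of characteristic zero or at least $4n+1$. Then $\fg$ is one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the quotient of $[R,R]$ by its centre, for a simple associative algebra $R$;
\item the quotient of $[K(R),K(R)]$ by its centre, for a simple associative algebra $R$ with involution;
\item the Tits--Kantor--Koecher algebra of the Jordan algebra of a nondegenerate symmetric bilinear form over an extension field;
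\item an algebra of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ or $D_4$, finite-dimensional over its centroid.
\end{enumerate}
The algebras in (c) are finitary orthogonal Lie algebras; see \cite{FL}. They therefore have the form (b), with $R$ the algebra of finite-rank operators that have an adjoint with respect to a nondegenerate symmetric form.

\begin{corollary}\label{cor:simple}
Let $\fg$ be as in Zelmanov's theorem. If $\fg$ is a sum of two PI subalgebras, then $\fg$ is finite-dimensional over its centroid.
\end{corollary}

\begin{proof}
Only (a) and (b) need attention. Taking preimages, we write $[R,R]$ or $[K(R),K(R)]$ as a sum of two PI Lie subalgebras. Apply Theorem~\ref{thm:values} with $q=[x_1,x_2]$ or $q=[x_1-x_1^*,x_2-x_2^*]$, respectively. It shows that $R$ is PI. By the theorems of Kaplansky and Posner, a simple PI-algebra is finite-dimensional over its centre, which is a field. This field in case (a), or its subfield of symmetric elements in case (b), acts on $\fg$ through the centroid, and $\fg$ is finite-dimensional over it.
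\end{proof}

\subsection{Descendent algebras}

A \emph{Rota--Baxter operator} of weight one on a Lie algebra $\fg$ is a linear map $P$ such that $[Px,Py]=P[x,y]_P$, where
\[
[x,y]_P=[Px,y]+[x,Py]+[x,y].
\]
This bracket defines the \emph{descendent} Lie algebra $\fg_P$. By Semenov-Tian-Shansky's construction \cite{STS}, the map
\begin{equation}\label{eq:graph}
\fg_P\longrightarrow\fg\oplus\fg,\qquad x\longmapsto(x+Px,\,Px),
\end{equation}
is an injective homomorphism, and its image is a complement to the diagonal.

\begin{corollary}\label{cor:rb}
Let $P$ be a Rota--Baxter operator of weight one on a Lie algebra $\fg$ of classical type. Then $\fg_P$ is PI if and only if $\fg$ is PI.
\end{corollary}

\begin{proof}
If $\fg$ is PI, then so is $\fg_P$ by \eqref{eq:graph}. Conversely, $\fg=(\id+P)\fg+P\fg$, and both summands are homomorphic images of $\fg_P$. Now apply Corollary~\ref{cor:classical}.
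\end{proof}

\begin{remark}
We have not proved Corollary~\ref{cor:classical} for arbitrary Lie algebras. The associative structure is used in Propositions~\ref{prop:gpi} and~\ref{prop:domain}, and again in Proposition~\ref{prop:elimination}, where a variable is multiplied on one side. In an abstract Lie algebra only commutators are available for these steps.
\end{remark}

\end{document}
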